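\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dm}{d^{\times}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\setlist[enumerate,1]{label=(\arabic*)}

\begin{document}

\title[A lattice point criterion for the moment problem]{A necessary and sufficient lattice point criterion for the multivariate moment problem}
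\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit necessary and sufficient condition for moment determinacy in any dimension. It applies to densities on the orthant, or on the whole space, whose tails have a definite Weibull order in every logarithmic direction. No smoothness, monotonicity or convexity is assumed. Such a law is determinate if and only if there is a basis of monomials, each of which satisfies Carleman's condition when its predecessors are bounded away from zero and infinity. For the densities $\exp(-\sum c_j|x|^{a_j})$ this is a finite test on lattice points and the Newton polytope. When the test fails, we identify all the bounded statistics whose mean is still fixed by the moments. The main step is a Krein type criterion in several variables. It rests on a Phragm\'en--Lindel\"of principle in which the monomial coordinates are chosen anew at each scale. We deduce a Tauberian type criterion in terms of the Mellin transform, and we find the exact threshold time for a multivariate version of the Urbanik semigroup.
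\end{abstract}
\maketitle

\section{Introduction and Main Results}

The multivariate determinacy problem is to decide whether a probability measure $\nu$ on $\R^d$ can be recovered from its moments
\[
\M_\nu(\alpha)=\int x^\alpha\,\nu(dx),\qquad \alpha\in\N^d,\quad \N=\{0,1,2,\dots\},
\]
which are assumed to be finite throughout. We call any positive measure on $\R^d$ with these moments a \emph{solution}, and $\nu$ is \emph{determinate} if it is the only one. We treat two settings together. The measure $\nu$ is carried by the multiplicative group $\G$, where
\[
\G=(0,\infty)^d,\ \kappa=2\quad\text{(Stieltjes)},\qquad\text{or}\qquad \G=(\R\setminus\{0\})^d,\ \kappa=1\quad\text{(Hamburger)}.
\]
The solutions that we construct have the form $(1+\psi)\nu$ with $|\psi|\le1$. Hence nothing changes if, in the Stieltjes setting, solutions are required to live on the closed orthant.

For $d=1$, Carleman's criterion for determinacy and Krein's criterion for indeterminacy complement each other, and for regular measures exactly one of them applies. Results of this kind are due to Lin (see \cite{Lin}), Pakes \cite{Pakes}, and Patie and Vaidyanathan \cite{PV}, whose paper is our starting point. For $d\ge2$ there are many sufficient conditions for determinacy: the Carleman type conditions of Eskin \cite{Eskin}, Nussbaum \cite{Nussbaum} and de Jeu \cite{deJeu}, Petersen's theorem on marginals \cite{Petersen}, and the reduction to fibres of Putinar and Schm\"udgen \cite{PS}. See \cite[Chapter 14]{Schmudgen} for an account. Much less is known in the other direction. The explicit indeterminacy results of which we are aware come from a reduction to one variable, through independence, rotation invariance or a curve \cite{BT,KS,PSch}. The general characterization of Kimsey and Putinar \cite{KP} is a variational problem over all polynomials. Our aim is to restore the dichotomy between the criteria of Carleman and Krein in every dimension.

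\subsection{A Krein type condition for indeterminacy in several variables}

Let $f$ be the Lebesgue density of the absolutely continuous part of $\nu$. We write
\[
\Log x=(\log|x_1|,\dots,\log|x_d|),\qquad \dm x=\frac{dx}{|x_1\cdots x_d|},\qquad \log^\pm t=\max(0,\pm\log t).
\]
Products and exponentials of vectors are taken coordinatewise. A vector $v\in\R^d$ is called \emph{heavy} for $\nu$ if, for some $\delta>0$,
\begin{equation}\label{eq:heavy}
\int_{Q(t)}\log^-f(x)\,\dm x=O(t)\ \text{ as } t\to\infty,\qquad Q(t)=\{x\in\G:\ t^{v_i-\delta}\le|x_i|\le t^{v_i+\delta}\text{ for all } i\}.
\end{equation}
Roughly speaking, the density is at least $e^{-t}$ near the curve $|x|=t^v$.

\begin{theorem}\label{thm:krein}
Suppose that there is a finite set $A$ of heavy vectors, at least one of them non-zero, such that
\begin{equation}\label{eq:A}
\max_{a\in A}\ip{\alpha}{a}\ge\kappa\quad\text{for every }\alpha\in\N^d\text{ that is not orthogonal to }A.
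\end{equation}
Then $\nu$ is indeterminate, and the polynomials are not dense in $L^1(\nu)$.
\end{theorem}

The proof is in Section \ref{sec:pf-krein}. For example, a single heavy vector whose coordinates are all at least $\kappa$ is enough. The constant $\kappa$ is optimal, since every $v$ with $\max_iv_i<\kappa$ is heavy for the determinate density $c\exp(-\sum|x_i|^{1/\kappa})$.

If a heavy vector $v\neq0$ belongs to $\kappa\N^d$, one can apply Krein's theorem on the polynomial curves $u\mapsto xu^{v/\kappa}$. The point of Theorem \ref{thm:krein} is that no such vector is needed, because the arithmetic condition \eqref{eq:A} bears on the dual lattice of exponents. Section \ref{sec:examples} exhibits indeterminate densities for which Krein's integral diverges on every monomial curve.

\subsection{An equivalent condition for determinacy, and a converse for the iterated Carleman criterion}

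We say that a sequence $\alpha_1,\dots,\alpha_r\in\N^d$ satisfies the \emph{iterated Carleman condition} if, for all $k\le r$ and $R>1$,
\begin{equation}\label{eq:IC}
\sum_{n\ge1}\Big(\int_{E_{k,R}}|x^{\alpha_k}|^n\,\nu(dx)\Big)^{-\frac1{\kappa n}}=\infty,\qquad E_{k,R}=\{x\in\G:\ R^{-1}\le|x^{\alpha_j}|\le R\text{ for } j<k\}.
\end{equation}
If this holds for a basis of $\R^d$, then $\nu$ is determinate. This is a variant of the fibre arguments in \cite{Eskin,Nussbaum,PS}, see Lemma \ref{lem:carleman}. We shall prove a converse.

An \emph{order function} is a Lipschitz function $g:\R^d\to[0,\infty)$ with $g(ty)=tg(y)$ for $t\ge0$. It need not be convex. It will describe tails of the form $\exp(-e^{g(\Log x)})$. A \emph{chain} for $g$ is a linearly independent sequence $\alpha_1,\dots,\alpha_r\in\N^d$, possibly empty, such that for each $k$
\begin{equation}\label{eq:chain}
\ip{\alpha_k}{y}\le\kappa\,g(y)\quad\text{for all } y \text{ orthogonal to }\alpha_1,\dots,\alpha_{k-1}.
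\end{equation}
Let $L_g$ be the span of a chain that cannot be prolonged. It contains every other chain, since the first term of a chain lying outside $L_g$ would be a prolongation. Thus $L_g$ depends only on $g$ and can be found greedily. At each step there are finitely many candidates modulo the span of the earlier terms. Let $\F_g$ be the $\sigma$-field on $\R^d$ generated by the monomials $x^\alpha$ with $\alpha\in L_g\cap\N^d$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $g$ be an order function, and consider the following two conditions.
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\sum_{n\ge1}\Big(\int e^{n g(\Log x)}\,\nu(dx)\Big)^{-\frac1n}=\infty$.
\item $\nu(dx)=f(x)dx$, and $\displaystyle\int_\G e^{-g(\Log x)-\epsilon|\Log x|}\log^-f(x)\,\dm x<\infty$ for every $\epsilon>0$.
\end{enumerate}
\begin{enumerate}
\item Under \textup{(a)}, every solution coincides with $\nu$ on $\F_g$.
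\item Under \textup{(b)}, if a bounded Borel function $\phi$ is not $\nu$-a.e.\ equal to an $\F_g$-measurable function, then some solution $\mu$ has $\int\phi\,d\mu\ne\int\phi\,d\nu$.
\item Under \textup{(a)} and \textup{(b)}, for any $1\le p<\infty$,
\begin{align*}
\nu\text{ is determinate}&\iff L_g=\R^d\\
&\iff\text{some basis of $\R^d$ contained in $\N^d$ satisfies \eqref{eq:IC}}\\
&\iff\text{the polynomials are dense in }L^p(\nu).
\end{align*}
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pf-main}. Parts (1) and (2) say that the moments determine the joint law of the monomials with exponents in $L_g$, and nothing more. In particular, under (a) and (b), a determinate law always has a non-constant monomial that satisfies Carleman's condition. If there is no such monomial, then no probability $\nu(E)\in(0,1)$ is fixed by the moments.

For convex $g$ the criterion becomes a statement about lattice points. Call a compact convex set $S\ni0$ \emph{generating} if there is a basis $\alpha_1,\dots,\alpha_d$ of $\R^d$ with
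\[
\alpha_k\in\N^d\cap\big(S+\spn(\alpha_1,\dots,\alpha_{k-1})\big),\qquad k=1,\dots,d.
\]
Thus one looks for a non-zero point of $\N^d$ in $S$, projects both $S$ and $\N^d$ along it, and repeats.

\begin{corollary}\label{cor:newton}
Let $a_1,\dots,a_N\in\R^d$, let $\Omega(x)=\sum_j e^{\ip{a_j}{\Log x}}$, and let $\Delta$ be the convex hull of $0,a_1,\dots,a_N$. Suppose that $\nu(dx)=f(x)dx$ and that, for some $c,C>0$,
\[
c\,\Omega-C\le-\log f\le C\,\Omega+C\quad\text{on }\G.
\]
Then $\nu$ is determinate if and only if $\kappa\Delta$ is generating.
\end{corollary}

The proof is in Section \ref{sec:pf-newton}. Let us comment on the scope of the hypotheses. Condition (a) is Carleman's condition for the single random variable $e^{g(\Log x)}$. Condition (b) asks for the convergence of a Krein integral of slightly larger order, and it allows $f$ to be discontinuous and to have zeros. Both hold when $f$ is bounded and $1+\log^-f$ is comparable to $e^{g(\Log x)}$, by the proof of the corollary. They leave out tails that are just heavier than a given order, such as $\exp(-\sqrt x/\log^2x)$. So for $d=1$ the results of \cite{Pakes,PV} are finer at the critical order, and we do not decide such cases for $d\ge2$. In the Hamburger setting, the same $g$ must serve in all the orthants.

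\subsection{A Tauberian type moment condition}

In the Stieltjes setting the moments extend to the Mellin transform $\M_\nu(\xi)=\int x^\xi\nu(dx)\in(0,\infty]$, $\xi\in\R^d$. Under the log-concavity assumption that Pakes \cite{Pakes} used in one variable, the relevant convex set can be read from the growth of $\M_\nu$. For a compact convex set $\Delta\ni0$, put $\|\xi\|_\Delta=\inf\{t>0:\xi\in t\Delta\}\in[0,\infty]$.

\begin{theorem}\label{thm:tauber}
In the Stieltjes setting, suppose that the image of $\nu$ under $\Log$ has a log-concave density. Suppose also that, for a compact convex set $\Delta\ni0$ with non-empty interior,
\begin{equation}\label{eq:mellin}
\lim_{p\to\infty}\frac{\log\M_\nu(p\xi)}{p\log p}=\|\xi\|_\Delta\quad\text{for all }\xi\in\R^d.
\end{equation}
\begin{enumerate}
\item If $2\Delta$ is not generating, then $\nu$ is indeterminate. If $t\Delta$ is generating for some $0<t<2$, then $\nu$ is determinate.
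\item If moreover $\M_\nu(pa)^{1/p}=O(p)$ for each $a\in\Delta$, then $\nu$ is determinate if and only if $2\Delta$ is generating.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pf-tauber}. For $d=1$ one recovers the familiar threshold $n^{2n}$ for the growth of the moments, see \cite[Section 5]{Lin}.

\section{Applications}

\subsection{A multivariate log-L\'evy moment problem}

The log-L\'evy moment problem of \cite{PV,PV2} concerns the times at which the exponential of a L\'evy process is determinate. Its model case is the Urbanik semigroup, which corresponds to the process with $\mathbb E[e^{u\xi_t}]=\Gamma(1+u)^t$. Berg \cite{Berg} proved that $e^{\xi_t}$ is determinate exactly for $t\le2$.

Let now $\xi_t\in\R^N$ consist of $N$ independent copies of this process, and let $\mathsf C=(c_{ij})$ be a $d\times N$ matrix of rank $d$ with non-negative entries. The laws $\nu_t$ of $e^{\mathsf C\xi_t}$ form a product convolution semigroup on $(0,\infty)^d$, with
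\[
\M_{\nu_t}(\alpha)=\prod_{j=1}^N\Gamma\big(1+(\mathsf C^{\mathsf T}\alpha)_j\big)^t .
\]
Let $\Delta$ be the polytope of all $u\in\R^d$ such that the coordinates of $\mathsf C^{\mathsf T}u$ are non-negative and have sum at most $1$. Let $r_i=\sum_jc_{ij}$.

\begin{theorem}\label{thm:levy}
\leavevmode
\begin{enumerate}
\item There is a largest $T\in(0,\infty)$ for which $(2/T)\Delta$ is generating, and $\nu_t$ is determinate if and only if $t\le T$.
\item If $d=2$ and $r_1\le r_2$, then
\[
T=\frac{2}{\max(r_1,\ r_2-\lambda r_1)},\qquad \lambda=\min\Big\{\frac{c_{2j}}{c_{1j}}:\ c_{1j}>0\Big\}.
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pf-levy}. The marginals have the thresholds $2/r_i$, so Petersen's theorem only gives $T\ge2/\max_ir_i$. Part (2) shows that $T$ can lie strictly between the marginal thresholds. At $t=1$ the theorem decides the determinacy of every vector $X_i=\prod_jZ_j^{c_{ij}}$ of full rank built from independent standard exponential variables $Z_j$.

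\subsection{Some examples of bivariate densities}\label{sec:examples}

Table \ref{tab} applies Corollary \ref{cor:newton} to densities proportional to $e^{-\Omega(x,y)}$ on the quadrant. All the parameters are positive.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
$\Omega(x,y)$ & restriction & determinate if and only if\\ \hline
$x^a+y^b$ & & $\min(a,b)\ge\frac12$\\
$x^a+y^b+(xy)^c$ & & at least two of $a,b,c$ are $\ge\frac12$\\
$x^a+y^a+(x^5y)^c+(xy^5)^c$ & $a<\frac12$ & $c\ge\frac16$\\
$x^a+y^a+(xy^\theta)^c$ & $a<\frac12$, $c\ge c_0(a,\theta)$ & $\theta\ne n/m$ for all integers $0<m,n<\frac1{2a}$
\end{tabular}
\vspace{8pt}
\caption{Determinacy of densities proportional to $e^{-\Omega}$ on $(0,\infty)^2$.}\label{tab}
\end{table}

To check the entries, let $g$ be the support function of $\Delta$. If $(1,0)\in2\Delta$, the law is determinate exactly when $g(0,1)\ge\frac12$, and symmetrically. If $2\Delta$ contains a point $(m,n)$ with coprime $m,n\ge1$, the law is determinate exactly when $\max(g(n,-m),g(-n,m))\ge\frac12$. This gives the first row, which is classical, and the second.

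In the third row, $2\Delta$ contains no non-zero lattice point for $c<\frac16$. For $c\ge\frac16$ it contains $(1,1)$, and $g(1,-1)\ge4c>\frac12$. Now let $\frac18\le c<\frac16$. Any monomial curve can be written as $(x_0t^{v_1},y_0t^{v_2})$ with $v\in\Z^2\setminus\{0\}$ and $v_1+v_2\ge0$. Then
\[
g(v)\ge c\,\big(4\max(v_1,v_2)+v_1+v_2\big)\ge\tfrac12 .
\]
So Krein's integral $\int^\infty\Omega\,t^{-3/2}dt$ diverges on each of these curves, although the law is indeterminate.

The last row shows that determinacy depends on the arithmetic of the exponents. If $\theta=n/m$ in lowest terms, then $(m,n)\in2\Delta$ for $2c\ge m$, while $g(n,-m)=an$ and $g(-n,m)=am$. If $\theta$ is irrational, choose coprime $m,n\ge1$ with $0<n-\theta m<2a$ and $an\ge\frac12$. Then $(m,n)\in2\Delta$ for large $c$, and $g(n,-m)\ge\frac12$.

\section{Proofs}

We first establish the auxiliary results, the central one being Proposition \ref{prop:PL}. Its idea is as follows. A Phragm\'en--Lindel\"of argument in fixed monomial coordinates needs slow growth along a fixed basis of lattice vectors, and such a basis may not exist. We use the argument only locally, at a point where the maximum modulus over a large set is attained. Near that point the growth is governed by one linear form, and there are lattice vectors on which this form is small. The first lemma is the local step.

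\begin{lemma}\label{lem:strip}
Let $m\ge1$, $0\le\lambda<1/\kappa$ and $\eta>0$. There is $\ell>0$ with the following property. Let $u\ge0$ be continuous and plurisubharmonic on $\C^m$, let $J=[-\ell-1,\ell+1]^m$, and suppose that
\[
u(\zeta)\le Ne^{\lambda\sum_j|\Re\zeta_j|}\quad\text{for }\Re\zeta\in J,\qquad \int_Ju(x+i\pi\kappa k)\,dx\le I\quad\text{for }k\in\Z^m .
\]
Then $u(it)\le I+\eta N$ for all $t\in\R^m$.
\end{lemma}

\begin{proof}
The function $\tilde u(\zeta)=\int_{[-1,1]^m}u(\zeta+x)\,dx$ is continuous and plurisubharmonic. For $\Re\zeta\in[-\ell,\ell]^m$ it is at most $(2e^\lambda)^mNe^{\lambda\sum|\Re\zeta_j|}$, and it is at most $I$ if also $\Im\zeta\in\pi\kappa\Z^m$. Fix $\lambda'\in(\lambda,1/\kappa)$, put $c=\cos(\lambda'\pi\kappa/2)>0$, and consider the harmonic function
\[
E(x+it)=\frac2c\cosh(\lambda'x)\cos\big(\lambda'(t-\tfrac{\pi\kappa}2)\big).
\]
On the rectangle $\mathcal R=[-\ell,\ell]+i[0,\pi\kappa]$ we have $E(x+it)\ge e^{\lambda'|x|}$. The function
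\[
\tilde u(\zeta)-(2e^\lambda)^mNe^{-(\lambda'-\lambda)\ell}\prod_jE(\zeta_j)
\]
is subharmonic in each variable, so its maximum over $\mathcal R^m$ is attained on $(\partial\mathcal R)^m$. At a point of this set, either $\Im\zeta\in\pi\kappa\Z^m$ or $|\Re\zeta_j|=\ell$ for some $j$. The function is at most $I$ in the first case and at most $0$ in the second. Hence
\[
\tilde u(it)\le I+(4e^\lambda/c)^me^{-(\lambda'-\lambda)\ell}N\le I+\eta N
\]
for $t\in[0,\pi\kappa]^m$, provided $\ell$ is large. The hypotheses are invariant under translation by $i\pi\kappa\Z^m$, so the bound holds for all $t\in\R^m$. Finally, the mean value inequality on the unit polydisc and $u\ge0$ give $u(it)\le(2/\pi)^m\sup_{t'}\tilde u(it')$.
\end{proof}

For the next result, let $V$ be a Euclidean space of dimension $m\ge1$, with closed unit ball $B_V$. Let $\Lambda$ be a lattice of full rank in $V$, and let $\Lambda^*=\{q\in V:\ip q\Lambda\subset\Z\}$. Let $\cone\ne\{0\}$ be a convex cone generated by finitely many vectors of $\Lambda^*$. Let $A\subset V$ be a finite set such that
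\begin{equation}\label{eq:A2}
\max_{a\in A}\ip\alpha a\ge\kappa\quad\text{for all }\alpha\in\cone\cap\Lambda^*,\ \alpha\ne0 .
\end{equation}
Inequalities of this form also define the Fine interior of a polytope in toric geometry \cite{Reid}. Denote by $\mathcal H$ the set of locally uniform limits, on $V+iV$, of finite sums $\sum c_\alpha e^{\ip\alpha w}$ with $\alpha\in\cone\cap\Lambda^*$. These functions are entire and $2\pi i\Lambda$-periodic. Fix $\delta>0$, and for $F\in\mathcal H$ put
\begin{gather*}
U_F(y)=\max_{t\in V}\log^+|F(y+it)|,\qquad M_F(s)=\max_{s(A+\delta B_V)}U_F,\\
I_F(s)=\max_{k\in\Lambda}\int_{s(A+2\delta B_V)}\log^+|F(y+i\pi\kappa k)|\,dy .
\end{gather*}

\begin{proposition}\label{prop:PL}
For $F\in\mathcal H$ and $|y|\le\delta s$ we have $U_F(y)\le M_F(s)$. Moreover, there are constants $s_0$ and $C$, independent of $F$, such that for all $s_1\ge s_0$
\begin{equation}\label{eq:PL}
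\sup_{s\ge s_1}e^{-s}M_F(s)\le C\sup_{s\ge s_1}e^{-s}I_F(s)
\end{equation}
whenever the left-hand side is finite.
\end{proposition}

\begin{proof}
We drop the index $F$. By the three lines theorem, $U$ is convex. Suppose that $\ip qv\le0$ for all $q\in\cone$. If $F$ is a finite sum, then $\zeta\mapsto F(w+\zeta v)$ is bounded for $\Re\zeta\ge0$, whence $U(y+v)\le U(y)$. This inequality passes to locally uniform limits. By the bipolar theorem, every subgradient of $U$ therefore lies in $\cone$.

Let $D=A+\delta B_V$ and
\[
\sigma(q)=\max_{y\in D}\ip qy=\max_{a\in A}\ip qa+\delta|q|.
\]
The rays through $\cone\cap\Lambda^*$ are dense in $\cone$, so \eqref{eq:A2} gives
\begin{equation}\label{eq:sigma}
\sigma(q)\ge\delta|q|\quad\text{on }\cone,\qquad\sigma(\alpha)>\kappa\quad\text{on }(\cone\cap\Lambda^*)\setminus\{0\}.
\end{equation}
Let $|y|\le\delta s$, let $q$ be a subgradient at $y$, and let $y'$ maximize $\ip q\cdot$ on $sD$. Then $U(y')-U(y)\ge s\sigma(q)-\ip qy\ge0$, which proves the first assertion.

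\emph{Step 1: adapted bases.} The set $\Sigma=\{p\in\cone:\sigma(p)=1\}$ is compact. For $p\in\Sigma$, the non-trivial group $\ip p\Lambda\subset\R$ meets $(0,1/\kappa)$. Otherwise it would equal $t\Z$ with $t\ge1/\kappa$. Then $p/t$ would be a non-zero point of $\cone\cap\Lambda^*$ with $\sigma(p/t)\le\kappa$, contrary to \eqref{eq:sigma}.

Take $b\in\Lambda$ with $0<\ip pb<1/\kappa$. By subtracting integer multiples of $b$ from the vectors of a basis of $\Lambda$, we obtain vectors on which $|\ip p\cdot|<1/\kappa$. Together with $b$ they span $V$. So there is a basis of $V$, contained in $\Lambda$, on which $|\ip p\cdot|<1/\kappa$, and this persists near $p$. By compactness, there are $\lambda<1/\kappa$ and finitely many such bases with the property that each $p\in\Sigma$ satisfies
\begin{equation}\label{eq:basis}
|\ip p{b_j}|\le\lambda,\qquad j=1,\dots,m,
\end{equation}
for one of them. Let $\ell$ be given by Lemma \ref{lem:strip} with $\eta=1/(2e)$. Let $R$ be the maximum of $(\ell+1)\sum_j|b_j|$ over these bases.

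\emph{Step 2: growth near a maximum point.} Fix $s>0$. Let $y'$ maximize $U$ on $sD$, and let $q$ be a subgradient at $y'$. Write $q=|q|\theta$ with a unit vector $\theta\in\cone$, chosen arbitrarily if $q=0$. Let $a\in A$ maximize $\ip\theta\cdot$, and put
\[
y^*=s(a+\delta\theta),\qquad p=\theta/\sigma(\theta)\in\Sigma.
\]
Since $y^*$ maximizes $\ip q\cdot$ on $sD$, we have $U(y^*)=M(s)$.

For $|v|\le R$, let $\tau=1+|\ip pv|$, so that $\tau\le1+R/\delta$. We have $\ip\theta v\le(\tau-1)\sigma(\theta)$ and $\ip\theta a=\sigma(\theta)-\delta$. Therefore
\begin{align*}
|y^*+v-(s+\tau)a|=|s\delta\theta+v-\tau a|&\le s\delta+\ip\theta{v-\tau a}+\frac{|v-\tau a|^2}{2s\delta}\\
&\le(s+\tau)\delta-\sigma(\theta)+\frac{C_1}s,
\end{align*}
where $C_1$ depends only on $R$, $\delta$ and $A$. Put $s_0=\max(C_1,R)/\delta$. As $\sigma(\theta)\ge\delta$, we get for $s\ge s_0$
\begin{equation}\label{eq:incl}
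y^*+v\in(s+\tau)D\qquad\text{and}\qquad y^*+v\in s(A+2\delta B_V).
\end{equation}

\emph{Step 3: absorption.} Let $S<\infty$ be the left-hand side of \eqref{eq:PL}, and let $s\ge s_1$. Take $y^*$ and $p$ from Step 2, choose a basis satisfying \eqref{eq:basis}, and put
\[
u(\zeta)=\log^+\Big|F\Big(y^*+\sum_j\zeta_jb_j\Big)\Big|,\qquad\zeta\in\C^m .
\]
By the first inclusion in \eqref{eq:incl}, $u(\zeta)\le Se^{s+1}e^{\lambda\sum|\Re\zeta_j|}$ for $\Re\zeta\in J$. By the second, and because $b_j\in\Lambda$, the integrals in Lemma \ref{lem:strip} are at most $C_2I(s)$. Here $C_2$ is the reciprocal of the covolume of $\Lambda$. Since the $b_j$ span $V$, the lemma yields
\[
M(s)=\sup_{t\in\R^m}u(it)\le C_2I(s)+\tfrac12Se^s .
\]
Dividing by $e^s$ and taking the supremum over $s\ge s_1$ gives \eqref{eq:PL} with $C=2C_2$.
\end{proof}

From now on, $L$ denotes a subspace of $\R^d$ spanned by vectors of $\N^d$, and $\pr$ is the orthogonal projection onto $L^\perp$. We use the above with
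\[
V=L^\perp,\qquad\Lambda=V\cap\Z^d,\qquad\cone=\pr\big([0,\infty)^d\big),\qquad H=\{e^{y+i\pi\kappa k}:\ y\in V,\ k\in\Lambda\}.
\]
The closed subgroup $H$ of $\G$ is the product of $e^V$ and a finite group of sign changes. We equip it with the product $dh$ of Lebesgue measure on $V$ and counting measure.

\begin{lemma}\label{lem:lattice}
We have $\cone\cap\Lambda^*=\pr(\N^d)$, and $H=\{x\in\G:\ x^\alpha=1\text{ for all }\alpha\in L\cap\N^d\}$.
\end{lemma}

\begin{proof}
Both $\Lambda$ and $L\cap\Z^d$ are direct summands of $\Z^d$. Hence any homomorphism from one of them to $\Z$ is the scalar product with an integer vector. In particular $\Lambda^*=\pr(\Z^d)$.

Let $\beta$ be the sum of a finite subset of $\N^d$ that spans $L$. Every vector of $L$ vanishes at the coordinates where $\beta$ does. So if $\alpha\in\Z^d$ and $\pr\alpha\in\cone$, then $\alpha_i\ge0$ whenever $\beta_i=0$, and $\alpha+n\beta\in\N^d$ for large $n$. This proves the first identity. It also shows that $L\cap\N^d$ generates the group $L\cap\Z^d$.

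The monomials in question clearly equal $1$ on $H$. Conversely, suppose that they equal $1$ at $x=e^{y+i\pi k}\in\G$, where $y\in\R^d$ and $k\in\Z^d$. Then $y\in V$, which suffices if $\kappa=2$. If $\kappa=1$, note that $\ip\alpha k$ is even for all $\alpha\in L\cap\Z^d$. So there is $k'\in\Z^d$ with $k-2k'\in\Lambda$, and again $x\in H$.
\end{proof}

\begin{proposition}\label{prop:coset}
Let $L\ne\R^d$, and let $A\subset V$ be a finite set of heavy vectors with $\max_{a\in A}\ip\alpha a\ge\kappa$ for all $\alpha\in\N^d\setminus L$. Suppose that a bounded Borel function $\phi$ is a limit of polynomials in $L^1(\nu)$. Then, for Lebesgue-a.e.\ $x\in\G$, the set $\{h\in H:f(xh)>0\}$ has positive measure and $h\mapsto\phi(xh)$ is a.e.\ constant on it.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lattice}, condition \eqref{eq:A2} holds. We may assume that $|\phi|\le1$. Choose polynomials $P_n$ with $\sum_n\|P_n-\phi\|_{L^1(\nu)}<\infty$. Put $\tilde f(x)=|x_1\cdots x_d|f(x)$, so that $\tilde f\,\dm x\le\nu$.

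For $a\in A$, let $O_a$ be the cube centred at $a$ that is given by \eqref{eq:heavy}, so that $Q(e^s)=\{\Log x\in sO_a\}$. Let $B$ be the closed unit ball of $\R^d$. Choose $\gamma<1$ close to $1$ and $\delta>0$ such that $a+4\delta B\subset\gamma O_a$ for all $a\in A$. Replacing $f$ by $\tilde f$ changes the integral in \eqref{eq:heavy} by $O(\log^{d+1}t)$, so
\begin{equation}\label{eq:tube}
\int_{\{\Log x\in s(A+4\delta B)\}}\log^-\tilde f\,\dm x=O(e^{\gamma s}).
\end{equation}

Let $K\subset\G$ be compact. The measure of $\{h\in H:xh^{-1}\in K\}$ is bounded uniformly in $x$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_K\int_H\Phi(xh)\,dh\,\dm x\le C_K\int_\G\Phi\,\dm x\qquad\text{for all Borel }\Phi\ge0 .
\end{equation}
Write $H(s,\rho)=\{h\in H:\Log h\in s(A+\rho B_V)\}$. For large integers $j$, $x\in K$ and $h\in H(j,3\delta)$, we have $\Log(xh)\in j(A+4\delta B)$. By \eqref{eq:tube} and \eqref{eq:fubini}, the sum over large $j$ of
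\[
e^{-j}\int_{H(j,3\delta)}\log^-\tilde f(xh)\,dh
\]
is integrable over $x\in K$. Also $H(s,2\delta)\subset H(\lceil s\rceil,3\delta)$ for large $s$. We apply \eqref{eq:fubini} to $\Phi=\sum_n|P_n-\phi|\tilde f$ as well. It follows that for a.e.\ $x\in\G$ there are $s_1\ge s_0$ and $C_x<\infty$ such that
\begin{equation}\label{eq:goodx}
\int_{H(s,2\delta)}\log^-\tilde f(xh)\,dh\le C_xe^s\quad(s\ge s_1),\qquad\sum_n\int_H\big(|P_n-\phi|\tilde f\big)(xh)\,dh\le C_x .
\end{equation}

Fix such an $x$. The first bound shows that $f(xh)>0$ for a.e.\ $h\in H(s,2\delta)$ when $s\ge s_1$. The functions $F_n(w)=P_n(xe^w)$, $w\in V+iV$, belong to $\mathcal H$, and each satisfies $M_{F_n}(s)=O(s)$. Since
\[
\log^+|P_n|\le\log(1+|P_n-\phi|)\le|P_n-\phi|\tilde f+\log^-\tilde f,
\]
we obtain from \eqref{eq:goodx} that $I_{F_n}(s)\le2C_xe^s$ for $s\ge s_1$. By Proposition \ref{prop:PL}, $M_{F_n}(s)\le2CC_xe^s$ for all $n$ and all $s\ge s_1$, and the $F_n$ are locally uniformly bounded.

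A subsequence therefore converges to some $F\in\mathcal H$ with $M_F(s)=O(e^s)$. By the second bound in \eqref{eq:goodx}, $F(w)=\phi(xh)$ for a.e.\ $h=e^w\in H$ such that $f(xh)>0$. As $|\phi|\le1$, this gives $I_F(s)=0$ for $s\ge s_1$. A second application of Proposition \ref{prop:PL} shows that $|F|\le1$ everywhere. By Liouville's theorem $F$ is constant.
\end{proof}

The next lemma produces the set $A$ from a chain that stops too early.

\begin{lemma}\label{lem:A}
Let $g$ be an order function with $L=L_g\ne\R^d$. There is a finite set $A\subset V\cap\{g<1\}$ that spans $V$ and satisfies \eqref{eq:A}.
\end{lemma}

\begin{proof}
Start with the vectors $\pm\epsilon b_j$, where $(b_j)$ is a basis of $\Lambda$ and $\epsilon>0$ is so small that $g<1$ at all of them. The inequality in \eqref{eq:A} depends only on $\pr\alpha\in\Lambda^*$, and it now fails for only finitely many values of $\pr\alpha$. For each such non-zero value choose a corresponding $\alpha\in\N^d\setminus L$. Since $\alpha$ does not prolong the chain, there is $v\in V$ with $\ip\alpha v>\kappa g(v)\ge0$. Rescale $v$ so that $\ip\alpha v=\kappa$. Then $g(v)<1$, and we add $v$ to the set.
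\end{proof}

Our last lemma is the determinacy half of the theory. It combines familiar ideas: conditioning as in \cite{Eskin,Nussbaum,PS}, the density of polynomials in $L^p$ under Carleman's condition \cite{BC}, and the passage from density to determinacy as in \cite{Fuglede}.

\begin{lemma}\label{lem:carleman}
Let $\alpha_1,\dots,\alpha_r\in\N^d$ satisfy \eqref{eq:IC}, and let $L$ be their span. Then every solution coincides with $\nu$ on the $\sigma$-field generated by the $x^\alpha$, $\alpha\in L\cap\N^d$. If $L=\R^d$, then $\nu$ is determinate and the polynomials are dense in $L^p(\nu)$ for all $1\le p<\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of functions that lie in the $L^p(\nu)$-closure of the complex polynomials for every $p<\infty$. By H\"older's inequality $\mathcal P$ is an algebra. Hence $\mathcal S=\{E:\mathbf 1_E\in\mathcal P\}$ is a $\sigma$-field, and $\mathcal P$ contains all bounded $\mathcal S$-measurable functions.

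We claim that a real function $Z\in\mathcal P$ with $\sum_n\|Z\|_n^{-1/\kappa}=\infty$, and with $Z\ge0$ if $\kappa=2$, is $\mathcal S$-measurable. Let $\rho$ be the law of $Z$. Let $p\ge2$ be an integer with conjugate exponent $p'$, and let a real $\psi\in L^{p'}(\rho)$ be orthogonal to the polynomials. The measures $\psi^+\rho$ and $\psi^-\rho$ have the same moments, and their $n$th absolute moments are at most $\|\psi\|_{p'}\|Z\|_{pn}^n$. Since $\|Z\|_n$ is non-decreasing in $n$, they satisfy Carleman's condition, on $\R$ if $\kappa=1$ and on $[0,\infty)$ if $\kappa=2$. They are therefore equal, and $\psi=0$. So the polynomials are dense in every $L^p(\rho)$. As polynomials in $Z$ belong to $\mathcal P$, the claim follows.

Suppose that $x^{\alpha_1},\dots,x^{\alpha_{k-1}}$ are $\mathcal S$-measurable. Then $Z=x^{\alpha_k}\mathbf 1_{E_{k,R}}$ belongs to $\mathcal P$, and it is $\mathcal S$-measurable by \eqref{eq:IC} and the claim. Letting $R\to\infty$ shows that $x^{\alpha_k}$ is $\mathcal S$-measurable. Any $\alpha\in L\cap\N^d$ may be appended as $\alpha_{r+1}$, because $x^\alpha$ is bounded on $E_{r+1,R}$. Thus all these monomials are $\mathcal S$-measurable. If $L=\R^d$, then $\mathcal S$ contains all Borel sets, which gives the assertion on density.

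Let $\mu$ be a solution and $\alpha\in L\cap\N^d$. Choose polynomials $P_n$ that tend to $(x^\alpha+i)^{-1}$ in every $L^p(\nu)$. Then $Q_n=(x^\alpha+i)P_n-1$ tends to $0$ in every $L^p(\nu)$. For even $p$ the function $|Q_n|^p$ is a polynomial, so $Q_n\to0$ in every $L^p(\mu)$ too. Since $|P_n-(x^\alpha+i)^{-1}|\le|Q_n|$ on $\R^d$, the $P_n$ tend to $(x^\alpha+i)^{-1}$ in every $L^p(\mu)$. Consequently any finite product of the functions $(x^\alpha\pm i)^{-1}$, $\alpha\in L\cap\N^d$, has the same integral under $\mu$ and $\nu$. By the Stone--Weierstrass theorem on finite powers of $\R\cup\{\infty\}$, these monomials have the same joint law under both measures.
\end{proof}

\subsection{Proof of Theorem \ref{thm:krein}}\label{sec:pf-krein}

Let $L$ be the span of $\N^d\cap A^\perp$. Then $A\subset V$, so $L\ne\R^d$. No $\alpha\in\N^d\setminus L$ is orthogonal to $A$, so Proposition \ref{prop:coset} applies. Take a non-zero $a\in A$ and put $\phi(x)=\tanh\ip a{\Log x}$. On each coset of $H$ the level sets of $\phi$ have measure zero. Hence $\phi$ is not in the $L^1(\nu)$-closure of the polynomials.

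By the Hahn--Banach theorem there is a real function $\psi$ with $|\psi|\le1$ that is orthogonal to all polynomials and satisfies $\int\phi\psi\,d\nu\ne0$. Then $(1+\psi)\nu$ is a solution that gives $\phi$ a different integral. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf-main}

Assume (a), and let $\alpha_1,\dots,\alpha_r$ be a chain that spans $L_g$. For $x\in E_{k,R}$, the point $\Log x$ lies within a bounded distance of the orthogonal complement of $\alpha_1,\dots,\alpha_{k-1}$. Since $g$ is Lipschitz, \eqref{eq:chain} gives $|x^{\alpha_k}|\le C_Re^{\kappa g(\Log x)}$ on $E_{k,R}$. Hence
\[
\|x^{\alpha_k}\mathbf 1_{E_{k,R}}\|_n^{1/\kappa}\le C_R^{1/\kappa}\,\|e^{g\circ\Log}\|_{\kappa n}.
\]
By (a) and the monotonicity of the norms, the chain satisfies \eqref{eq:IC}. Lemma \ref{lem:carleman} now gives (1).

Assume (b). Then $f>0$ a.e.\ on $\G$. Moreover, every $v$ with $g(v)<1$ is heavy. Indeed, there are $\epsilon>0$ and a cube $O$ centred at $v$ such that $g(y)+\epsilon|y|\le1$ on $O$. The weight in (b) is then at least $e^{-s}$ on $\{\Log x\in sO\}$, which gives \eqref{eq:heavy}.

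Part (2) is void if $L_g=\R^d$, so let $L=L_g\ne\R^d$. By the Hahn--Banach argument of Section \ref{sec:pf-krein}, it suffices to show that a bounded $\phi$ in the $L^1(\nu)$-closure of the polynomials is a.e.\ equal to an $\F_g$-measurable function. By Lemma \ref{lem:A} and Proposition \ref{prop:coset}, $h\mapsto\phi(xh)$ is a.e.\ constant on $H$ for a.e.\ $x$. By Fubini's theorem, for each $h\in H$ we have $\phi(xh)=\phi(x)$ for a.e.\ $x$. So, for continuous $\chi$ with compact support in $\R^d$, the continuous function
\[
\phi_\chi(x)=\int_{\R^d}\phi(xe^y)\chi(y)\,dy
\]
is $H$-invariant on $\G$. By Lemma \ref{lem:lattice} it is constant on the fibres of the continuous map $\Pi(x)=(x^\alpha)_{\alpha\in L\cap\N^d}$. Each set $\{\phi_\chi\le c\}$ is thus the preimage in $\G$ of its image under $\Pi$. That image is $\sigma$-compact, hence Borel. So $\phi_\chi$ is a Borel function of $\Pi$. Since $\phi$ is an a.e.\ limit of such functions, (2) follows.

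Finally assume (a) and (b). If $L_g=\R^d$, we have seen that some basis satisfies \eqref{eq:IC}. By Lemma \ref{lem:carleman}, the latter property implies determinacy and the density of the polynomials in $L^p(\nu)$. If $L_g\ne\R^d$, Lemma \ref{lem:A} and Theorem \ref{thm:krein} show that $\nu$ is indeterminate and that the polynomials are not dense in $L^1(\nu)$, hence not in $L^p(\nu)$. This proves (3). \qed

\subsection{Proof of Corollary \ref{cor:newton}}\label{sec:pf-newton}

Let $g(y)=\max_{a\in\Delta}\ip ay$. For any compact convex set $\Delta\ni0$ and any subspace $L$, the separation theorem shows that $\ip\alpha\cdot\le\kappa g$ on $L^\perp$ if and only if $\alpha\in\kappa\Delta+L$. Thus
\begin{equation}\label{eq:gen}
L_g=\R^d\iff\kappa\Delta\text{ is generating}.
\end{equation}
It remains to check (a) and (b). The function $1+\Omega$ is comparable to $e^{g\circ\Log}$, so (b) follows from the upper bound on $-\log f$. By the lower bound and the Cauchy--Schwarz inequality,
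\[
\int e^{c\Omega/2}d\nu\le e^{C/2}\int f^{1/2}dx\le e^{C/2}\Big(\int(1+|x|)^{d+1}d\nu\Big)^{1/2}\Big(\int\frac{dx}{(1+|x|)^{d+1}}\Big)^{1/2}<\infty .
\]
Hence $\|e^{g\circ\Log}\|_n=O(n)$, and (a) holds. \qed

\subsection{Proof of Theorem \ref{thm:tauber}}\label{sec:pf-tauber}

We begin with determinacy. Suppose that $t\Delta$ is generating, where $t<2$, or where $t=2$ and the assumption of (2) holds. Write $\alpha_k\in2a_k+\spn(\alpha_1,\dots,\alpha_{k-1})$ with $a_k\in\frac t2\Delta$. In both cases $\M_\nu(pa_k)^{1/p}=O(p)$. So (a) holds for the order function $\max(0,\ip{a_1}y,\dots,\ip{a_d}y)$, for which $(\alpha_k)$ is a chain. Theorem \ref{thm:main}(1) shows that $\nu$ is determinate.

Now suppose that $2\Delta$ is not generating, and let $g$ be the support function of $\Delta$. By \eqref{eq:gen}, Lemma \ref{lem:A} and Theorem \ref{thm:krein}, it suffices to prove that every $v$ with $g(v)<1$ is heavy.

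Let $e^{-\omega}$ be the density of the image of $\nu$ under $\Log$, with $\omega$ convex. Rescaling the coordinates $x_i$ affects neither determinacy nor \eqref{eq:mellin}. We may therefore assume that $\omega\le\omega_0$ on a ball $rB$, with $\omega_0>0$. For $e^s\ge2\omega_0$, let $K_s=\{\omega\le e^s\}$, and let $\sigma_s$ be its support function. We first show that, for all $\xi\in\R^d$,
\begin{equation}\label{eq:support}
\sigma_s(\xi)=O(s)\quad\text{if }\|\xi\|_\Delta<\infty,\qquad\text{and}\qquad\liminf_{s\to\infty}\frac{\sigma_s(\xi)}s\ge\|\xi\|_\Delta .
\end{equation}
If $y\in K_s$, then $\omega\le e^s$ on the ball $\frac12(y+rB)$. So
\[
\log\M_\nu(p\xi)\ge\tfrac p2\big(\ip\xi y-r|\xi|\big)-e^s-C,
\]
and the choice $p=e^s$ gives the first statement.

For the second, suppose that $\sigma_s(\xi)\le bs$ along a sequence $s\to\infty$, where $b>0$. If $e^s/2<\omega(y)<\infty$, convexity gives $e^sy/(2\omega(y))\in K_s$. If $\omega(y)\le e^s/2$, then $y\in K_s$. With $p=e^s/(4bs)$ we get in both cases $p\ip\xi y\le\max(pbs,\omega(y)/2)$. Therefore
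\[
\M_\nu(p\xi)\le e^{pbs}+\int e^{-\omega/2}dy .
\]
The integral is finite, because log-concave densities decay exponentially. Since $\log p\sim s$, \eqref{eq:mellin} yields $\|\xi\|_\Delta\le b$. This proves \eqref{eq:support}.

Next we claim that $sv\in K_s$ for large $s$ whenever $g(v)<1$. If not, then along a sequence $s\to\infty$ there are unit vectors $\xi_s\to\xi$ with $\sigma_s(\xi_s)\le s\ip{\xi_s}v$. Let $\eta$ be an interior point of a $d$-dimensional simplex contained in $\Delta$. By \eqref{eq:support} and convexity, $\sigma_s\le Cs$ on this simplex. For $\epsilon>0$ and large $s$ in the sequence,
\[
\sigma_s(\xi+\epsilon\eta)\le\sigma_s(\xi_s)+\epsilon\,\sigma_s\Big(\eta+\frac{\xi-\xi_s}\epsilon\Big)\le s\big(\ip{\xi_s}v+C\epsilon\big).
\]
So $\|\xi+\epsilon\eta\|_\Delta\le\ip\xi v+C\epsilon$. As $\Delta$ is compact, $\|\cdot\|_\Delta$ is lower semicontinuous, and $0<\|\xi\|_\Delta\le\ip\xi v$. This contradicts $\ip\xi v\le\|\xi\|_\Delta\,g(v)$, and the claim is proved.

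Given $v$ with $g(v)<1$, choose $\gamma\in(0,1)$ and a closed cube $O$ centred at $v$ with $g<\gamma$ on $O$. Apply the claim to the vertices of $\gamma^{-1}O$. By convexity, $\omega\le e^{\gamma s}$ on $sO$ for large $s$. Hence $\log^-f\le e^{\gamma s}+O(s)$ on $\{\Log x\in sO\}$, a set of $\dm x$-measure $O(s^d)$. So $v$ is heavy. \qed

\subsection{Proof of Theorem \ref{thm:levy}}\label{sec:pf-levy}

Let $e_t$ be the density of the one-dimensional Urbanik semigroup. It is continuous on $(0,\infty)$, by Fourier inversion. Berg and L\'opez \cite{BL} proved that, for a constant $c_t>0$,
\[
e_t(x)\sim c_t\,x^{-\frac{t-1}{2t}}e^{-tx^{1/t}}\quad(x\to\infty),\qquad e_t(x)\sim\frac{(\log(1/x))^{t-1}}{\Gamma(t)}\quad(x\to0).
\]
Since $e_t$ is the product convolution of $e_{t/2}$ with itself, it is positive everywhere. Put $g_0(z)=\max(0,z_1,\dots,z_N)$. It follows that the density of $\xi_t$ on $\R^N$ is at least
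\begin{equation}\label{eq:lower}
\exp\big(-C(e^{g_0(z)/t}+|z|)\big).
\end{equation}

The function $g(y)=\inf\{g_0(z):\mathsf Cz=y\}$ is finite and sublinear. We have $\ip u\cdot\le g$ exactly when $\ip{\mathsf C^{\mathsf T}u}\cdot\le g_0$, that is, when $u\in\Delta$. So $g$ is the support function of $\Delta$. We check that $\nu_t$ satisfies (a) and (b) with the order function $g/t$. First,
\[
\|e^{g(\mathsf C\xi_t)/t}\|_n\le\|e^{g_0(\xi_t)/t}\|_n\le1+N\,\Gamma(1+n/t)^{t/n}=O(n),
\]
which gives (a). Next let $\epsilon>0$. Using a right inverse of $\mathsf C$ and the compactness of the unit sphere, we find $C_\epsilon$ such that every $y$ has a preimage $z$ with $g_0(z)\le g(y)+\epsilon t|y|$ and $|z|\le C_\epsilon|y|$. Integrate \eqref{eq:lower} over the unit ball about $z$ in $z+\ker\mathsf C$. This bounds the density of $\mathsf C\xi_t$ at $y$ from below by $\exp(-C'_\epsilon e^{g(y)/t+\epsilon|y|})$. As $\epsilon$ is arbitrary, (b) follows.

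By Theorem \ref{thm:main} and \eqref{eq:gen}, $\nu_t$ is determinate if and only if $(2/t)\Delta$ is generating. These times form an interval with left endpoint $0$. It is bounded because $\Delta$ is compact. It contains $2/\max_ir_i$ because the $i$th coordinate vector lies in $r_i\Delta$. If $\nu_t$ is indeterminate, the set $A$ that Lemma \ref{lem:A} provides for $g/t$ lies in $\{g<t'\}$ for some $t'<t$. It then consists of heavy vectors for $\nu_{t'}$, so $\nu_{t'}$ is indeterminate too. Hence the interval contains its right endpoint, which proves (1).

Let $d=2$ and $r_1\le r_2$. A point $\alpha\in\N^2$ lies in $(2/t)\Delta$ if and only if $\alpha_1r_1+\alpha_2r_2\le2/t$. So a non-empty chain exists exactly when $r_1\le2/t$, and we may then begin it with $(1,0)$. It can be prolonged if and only if $(-u,1)\in(2/t)\Delta$ for some real $u$. This means that $c_{2j}\ge uc_{1j}$ for all $j$ and that $r_2-ur_1\le2/t$. The best choice is $u=\lambda$, which gives (2). \qed

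\end{document}
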